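# An exact sign rule for the order parameter of multiband superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the relative sign of the superconducting order parameter on different Fermi sheets without the mean-field or Migdal approximation. The electrons are coupled, with any strength, to optical phonons and to bosons that represent longitudinal spin fluctuations or a Coulomb repulsion with a frequency cutoff. Under a connectivity condition on the couplings we prove two results. (1) If the bare interaction of opposite spins is attractive at all frequencies, the pair amplitude of every pure equilibrium phase either vanishes, or has a constant phase and is bounded away from zero on the whole Brillouin zone. (2) In a two-band system with intraband attraction and interband repulsion, every phase with a nonzero pair amplitude is a nodeless $s_\pm$ state. For a common cutoff, the sign reverses exactly where the bare interband attraction and repulsion are equal. In particular, the Holstein model has no $d$-wave phase at any coupling, filling or temperature.

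---

**1.** The relative sign of the order parameter on different Fermi sheets is widely used to identify the pairing mechanism. This use rests on a rule due to Golubov and Mazin [1]: two BCS gaps acquire opposite signs only if the interband attraction is overcome by the Coulomb pseudopotential or by interband magnetic scattering.

The rule was derived in mean-field theory and has since been challenged. Schrodi, Oppeneer and Aperis [2] added the first vertex correction to the Eliashberg equations and obtained $d$-wave and $s_\pm$ solutions from phonons alone. Monte Carlo simulations of the Holstein model at their parameters found no such state, but could not exclude one elsewhere in the phase diagram [3].

It may seem that spin reflection positivity settles the matter, but it does not. It fixes signs in the Gibbs state of a finite system, or in the state selected by a sign-preserving source. It leaves room for a sign-changing phase with the same free energy density. Two uncoupled superconducting bands are an example: positivity holds, yet every relative phase is in equilibrium. Positivity also does not show that the amplitude is nonzero on each sheet.

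In this paper we prove a sign rule for the full quantum Hamiltonian which holds in *every* equilibrium phase. We also exclude nodes and locate the threshold for sign reversal exactly.

**2.** The analysis of Ref. [1] has been extended to strong impurity scattering and to complex states [4,5]. That phonons favor a uniform sign was shown at weak coupling by Brydon *et al.* [6] and in the linearized Eliashberg theory by Scheurer [7]. Rens [8] showed that sign-changing solutions of the nonlinear Eliashberg equations never minimize the free energy. All these works omit vertex corrections. Exact finite-volume positivity goes back to Lieb [9] and Freericks and Lieb [10]; see also Refs. [11,12] and the related QCD inequalities [13]. It is our starting point. The new steps are in Sections 4–6.

Consider a periodic lattice of $N$ cells, with orbitals labeled by $r$, and

$$
H=H_b+K+\bar K,\qquad H_b=\tfrac12\sum_jp_j^2+\tfrac12\sum_{jk}M_{jk}q_jq_k,\qquad K=K_0+\sum_a\phi_aL_a, \tag{1}
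$$

where $\phi_a=\sum_jg_{aj}q_j$. The band term $K_0$, which includes the chemical potential, and the vertices $L_a$ are Hermitian bilinears in the spin-up operators $c_r$. We use the same letters for their matrices.

All terms are translation invariant and of finite range, with finitely many orbitals, oscillators and vertices per cell. The real matrix $M$ is positive definite uniformly in $N$. The real matrix $g$ acts within each cell. Each oscillator has a parity $\sigma_j=\pm1$, and $M$ does not mix parities. The bar is the antilinear multiplicative map

$$
c_{r\uparrow}\leftrightarrow c_{r\downarrow},\qquad q_j\to\sigma_jq_j,\qquad p_j\to-\sigma_jp_j .
$$

Even modes couple to $L+\bar L$ and are phonons. Odd modes couple to $L-\bar L$ and are longitudinal spin fluctuations. A fast odd mode coupled to $n_\uparrow-n_\downarrow$ gives a Hubbard repulsion with a frequency cutoff. The bare attraction between opposite spins at Matsubara frequency $\nu$ is the matrix

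$$
C(\nu)=g\,\sigma\,(\nu^2+M)^{-1}g^T .
$$

We shall use two conditions.

**(A)** $C(\nu)\ge\gamma_0/(1+\nu^2)$ for all real $\nu$ and all $N$, with $\gamma_0>0$. Consequently $\gamma=g\sigma g^T\ge\gamma_0$.

**(B)** Each $|r\rangle\langle r|$ is a finite linear combination of vertices, and the nonzero off-diagonal elements of the vertices connect all orbitals. If there are no odd modes, the elements of $K_0$ may also be used for this connection.

For phonons alone, (A) is automatic with $\phi_a=q_a$. The Holstein model on any connected lattice satisfies both conditions.

An *equilibrium state* $\omega$ is any limit, on local electron observables, of translation-invariant density matrices whose free energy per cell exceeds the minimum by $o(1)$ as $N\to\infty$. No other symmetry is imposed. Every translation-invariant minimizer of the infinite-volume free energy density is of this kind: restrict it to a box and average over translations. Periodic phases are included by enlarging the cell. Ground states are included by letting $T\to0$ fast enough with $N$, since all estimates below are uniform for bounded $T$.

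A state is a *pure phase* if the average of $\omega(AB_x)$ over translations $x$ of $B$ equals $\omega(A)\omega(B)$.

For a finitely supported orbital $v$ put

$$
c(v)=\sum_rv_r^*c_r,\qquad \Delta(v)=\bar c(v)c(v),\qquad f(v)=\omega(\Delta(v))=v^\dagger fv .
$$

The Fourier transform of $f_{rr'}=\omega(c_{r'\downarrow}c_{r\uparrow})$ is the pair amplitude $f(\mathbf k)$, a matrix in the band indices. In BCS theory its diagonal elements are $\Delta_i\tanh(E_i/2T)/2E_i$, so they carry the signs of the gaps. Our main result is the following.

**(I)** *Assume (A) and (B). In every equilibrium state, $\omega(\Delta(u)^\dagger\Delta(v))$ is real and nonnegative for all $u,v$. In every pure phase either $f=0$, or there are constants $\theta$ and $\delta>0$ such that*

$$
e^{-i\theta}f(\mathbf k)\ \ge\ \delta \tag{2}
$$

*as a Hermitian matrix, for almost every $\mathbf k$.*

The idea is to show that a small repulsion in any pair-transfer channel changes the free energy, to first order, exactly as some positivity-preserving deformation does. The rule for sign reversal follows from (I) in Section 7.

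**3.** We first recall positivity in the form needed. An *up-operator* is a local, number-conserving operator of the spin-up electrons whose coefficients depend on the $\phi_a$. The coefficients are products of polynomials and trigonometric polynomials. We call the operator bounded if only the latter occur. Consider a Hermitian Hamiltonian

$$
\tfrac12\sum_j\Big[p_j-\sum_ag_{aj}(Z_a-\sigma_j\bar Z_a)\Big]^2+\tfrac12qMq+Y+\bar Y-\sum_iX_i\bar X_i . \tag{3}
$$

Here $Z_a$ and $X_i$ are bounded up-operators, $Y$ is a sum of up-operators of at most linear growth, and $Z_a$ and $Y$ are Hermitian. If $C(\nu)\ge0$, two statements hold.

**(P1)** *For any up-operators $A_i$ and imaginary times $\tau_i$, the matrix $\langle T_\tau A_i(\tau_i)\bar A_j(\tau_j)\rangle$ is positive semidefinite.*

**(P2)** *Add $-\sum_x(zX_x\bar X_x+\text{h.c.})$ to (3), with $X$ a bounded up-operator. The partition function does not decrease when $z$ is replaced by a real number $\rho\ge|z|$.*

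Expand in the terms $X_i\bar X_i$ and apply the matrix Feynman–Kac–Itô formula [14]. It writes the trace as a Gaussian average, over periodic oscillator paths, of an ordered exponential. The vector potential enters through the Stratonovich integral of $i\sum_a(Z_a\,d\phi_a-\bar Z_a\,d\bar\phi_a)$. The electron trace therefore factorizes into $w[\phi]\,w[\bar\phi]^*$, with the same functional $w$ for both spins.

The fields $\phi$ and $\bar\phi$ each have covariance $D=g(\nu^2+M)^{-1}g^T\ge C$, and their cross covariance is $C$. We may thus write $\phi=\zeta+\xi$ and $\bar\phi=\zeta+\xi'$, with independent Gaussian fields of covariances $C$, $D-C$, $D-C$. Each term of the expansion becomes

$$
E_\zeta\big|E_\xi\,w[\zeta+\xi]\big|^2\ge0 .
$$

Inserting $\sum_i\alpha_iA_i(\tau_i)$ into $w$ gives (P1). Bounding each power of $z$ or $z^*$ by the same power of $\rho$ gives (P2).

**4.** We now introduce deformations of $H$ that keep the form (3). Each change below is repeated in every cell. In the table $Y$ is a bounded Hermitian up-operator, $t$ is real, $\pi_a=\sum_jg_{aj}p_j$, and $W=Y+\bar Y$.

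| | Change of $H$ | Conjugate quantity |
|---|---|---|
| (i) | add $-\epsilon Y\bar Y$ | $Y\bar Y$ |
| (ii) | add $-\epsilon W$ | $W$ |
| (iii) | add $\epsilon Y$ to $Z_a$ | $\frac12\{\pi_a,Y\}+\frac12\{\bar\pi_a,\bar Y\}$ |
| (iv) | $g_{aj}\to g_{aj}-\epsilon t(gM)_{aj}$ for one $a$ | $t\,(gMq)_aL_a+t\,\overline{(gMq)_aL_a}$ |
| (v) | add an even *probe* oscillator, $\frac12(P^2+\Omega^2Q^2)+\sqrt{2\epsilon}\,\Omega QW$ | $\chi(W,\Omega)$ |

With $\beta=1/T$, the last entry is

$$
\chi(W,\Omega)=\int_0^\beta\frac{\Omega\cosh\Omega(\beta/2-\tau)}{2\sinh(\beta\Omega/2)}\,\langle W(\tau)W\rangle\,d\tau . \tag{4}
$$

A *positive deformation* $H_\epsilon$ consists of finitely many such changes. If (iv) is present, all up-operators are evaluated at the modified $\phi$. Change (iv) alters $C$ by $O(\epsilon)/(1+\nu^2)$, so by (A) the statements (P1) and (P2) hold for small $\epsilon>0$.

A *general deformation* is $H_\epsilon-U$, where $U$ is a Hermitian, number-conserving electron operator of fixed finite support, summed over cells. It need not preserve positivity. Brackets denote Gibbs averages of a deformation, and "the limit" means $\epsilon\to0$, $\|U\|\to0$ and $N\to\infty$ jointly.

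a) *Moments are bounded.* We claim that, for a monomial $O$ in the original $q_j,p_j$, the upper limit of $\langle O^\dagger O\rangle$ is bounded by a constant depending only on its degree and on $H$. If probe variables occur, the constant may also depend on the deformation.

Write the deformed Hamiltonian as $H_b+I$, with the free probes included in $H_b=\sum(\sqrt M)_{jk}b_j^\dagger b_k+\text{const}$. Let $\mu_m$ be the largest $\langle O^\dagger O\rangle$ among monomials of degree at most $m$ in $b,b^\dagger$. It is finite at finite $N$, because $I$ is a lower-order perturbation of the oscillator Hamiltonian. Up to a multiple of $\mu_{m-1}$, it is attained on a product $A$ of annihilation operators.

Since $M$ is gapped and of finite range, the rows of $M^{\pm1/4}$ are absolutely summable, and the absolute row sums of $e^{-t\sqrt M}$ decay exponentially in $t$. Both bounds are uniform in $N$. So $A_t=e^{tH_b}Ae^{-tH_b}$ is a combination of monomials with exponentially decaying total weight.

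The inequality $x\ge1-e^{-x}$, applied in the energy eigenbasis, gives $\langle A^\dagger[H_b+I,A]\rangle\ge-T\langle[A,A^\dagger]\rangle$. Hence

$$
\langle A^\dagger A\rangle=-2\int_0^\infty\!\mathrm{Re}\langle A_t^\dagger[H_b,A_t]\rangle\,dt\le2\int_0^\infty\!\Big(\mathrm{Re}\langle A_t^\dagger[I,A_t]\rangle+T\langle[A_t,A_t^\dagger]\rangle\Big)dt .
$$

Commuting $A_t$ with the coupling in (1) lowers the degree by one. Commuting it with the added terms does not raise the degree and brings a factor $O(\sqrt\epsilon)$. Thus

$$
\mu_m\le C_1\big(\mu_{m-1}+\sqrt{\mu_m\mu_{m-1}}\big)+C_2\sqrt\epsilon\,\mu_m ,
$$

and induction bounds every $\mu_m$. Now repeat the estimate for the original oscillators only. The constant $C_1$ is then independent of the deformation, and the last term vanishes in the limit. This proves the claim.

b) *A cone of realizable perturbations.* Let $V$ be a real combination of local Hermitian observables and of quantities (4). Define the seminorm $\|V\|_*$ as the supremum, over general deformations, of the upper limit of $|\langle V\rangle|$. Let $\mathcal K$ be the closure, in this seminorm, of the convex cone generated by the conjugate quantities in the table.

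Part a) has three consequences.

- Commutators of local observables with the deformed Hamiltonian may be replaced by commutators with $H$. In particular $\|i[H,A]\|_*=0$.
- Quantities (i)–(iii) belong to $\mathcal K$ also when $Y$ is polynomial in $\phi$. To see this, replace $\phi$ by $R\sin(\phi/R)$ and let $R\to\infty$.
- If $F$ is the free energy per cell and $\Phi$ is the sum of the conjugate quantities of $H_\epsilon$, then $-\partial_\epsilon F=\langle\Phi\rangle+o(1)$. For a probe we use here the Gaussian identity $\langle QW\rangle=-\sqrt{2\epsilon}\,\chi/\Omega$.

Quantities (ii)–(iv) belong to $\mathcal K$ with either sign. We write $V\equiv V'$ if the difference consists of such quantities and of terms of zero seminorm.

Next we expand (4) for large $\Omega$, with $\dot W=i[H,W]$. The function $G(\tau)=\langle W(\tau)W\rangle$ is symmetric about $\beta/2$, and in the limit

$$
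G'(0)=-\tfrac12\langle[W,[H,W]]\rangle,\qquad G''(0)=\langle\dot W^2\rangle .
$$

All its derivatives are bounded by a), because $|\langle A(\tau)B\rangle|^2\le\langle A^2\rangle\langle B^2\rangle$ for Hermitian $A,B$. Taylor's formula on $[0,\beta/2]$ then gives, in the seminorm,

$$
\chi(W,\Omega)=W^2-\frac{[W,[H,W]]}{2\Omega}+\frac{\dot W^2}{\Omega^2}+O(\Omega^{-3}). \tag{5}
$$

The error is uniform in the truncation $R\ge1$. So for polynomial $Y$ as well, the explicit terms on the right lie within $O(\Omega^{-3})$ of $\mathcal K$.

c) *Transfer to an arbitrary equilibrium state.* Let $V\in\mathcal K$ be a purely electronic operator, and let $\eta>0$. Choose a positive deformation with $\|\Phi-V\|_*<\eta$. For any fixed electronic $V'$, differentiate the free energy along the path $H_s-(\epsilon-s)V-\epsilon V'$, $0\le s\le\epsilon$. The derivative is $\langle V-\Phi\rangle+o(1)$. Hence, for small $\epsilon$ and large $N$,

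$$
\big|F(H_\epsilon-\epsilon V')-F(H_0-\epsilon V-\epsilon V')\big|\le2\eta\epsilon , \tag{6}
$$

where $H_0$ is $H$ with decoupled probes. For any equilibrium state and any fixed electronic $U$, the Gibbs variational principle gives

$$
\omega(U)\le\liminf_{N\to\infty}\,[F(H_0)-F(H_0-U)] . \tag{7}
$$

Take $U=\epsilon V$ in (7) and $V'=0$ in (6), and use $F(H_0)-F(H_\epsilon)=\int_0^\epsilon(\langle\Phi\rangle+o(1))\,ds$. As $\eta$ is arbitrary, we obtain:

**(T)** *If $V\in\mathcal K$ is electronic, and the upper limit of $\langle V\rangle$ is at most $h$ in every positive deformation, then $\omega(V)\le h$ in every equilibrium state.*

**5.** Let $\mathcal N$ be the set of Hermitian up-operators $Y$, polynomial in $\phi$, for which the *repulsive* term $-Y\bar Y$ lies in $\mathcal K$. We shall show that $\mathcal N$ contains every Hermitian electron bilinear.

The set $\mathcal N$ is a real linear space, because

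$$
-(Y+Z)\overline{(Y+Z)}=-2Y\bar Y-2Z\bar Z+(Y-Z)\overline{(Y-Z)} .
$$

Also, if $-\sum\gamma_{ab}Y_a\bar Y_b\in\mathcal K$, then each $Y_a\in\mathcal N$. Indeed $\gamma-\gamma_0$ is real and positive semidefinite, so adding terms of type (i) leaves $-\gamma_0Y_a\bar Y_a$.

a) *The vertices lie in $\mathcal N$.* We use an infinitesimal Lang–Firsov transformation. From

$$
i[H,\pi_a]=-(gMq)_a-\sum_b(gg^T)_{ab}L_b-\sum_b\gamma_{ab}\bar L_b
$$

we get

$$
i[H,\pi_aL_a]=\tfrac12\{\pi_a,i[K,L_a]\}-(gMq)_aL_a-\tfrac12\sum_b(gg^T)_{ab}\{L_a,L_b\}-\sum_b\gamma_{ab}L_a\bar L_b .
$$

Add the barred equation and sum over $a$ in one cell. The left side has zero seminorm. The first three terms on the right give quantities (iii), (iv) and (ii). Thus $\sum\gamma_{ab}L_a\bar L_b\equiv0$, and $L_a\in\mathcal N$.

b) *If $Y\in\mathcal N$, then $Y_a=\partial Y/\partial\phi_a\in\mathcal N$.* For $W=Y+\bar Y$ we have $-W^2\equiv-2Y\bar Y\in\mathcal K$. Add this to (5), multiply by $\Omega$, and let $\Omega\to\infty$. The result is $-[W,[H,W]]\in\mathcal K$. With $\partial_j=\partial/\partial q_j$,

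$$
[W,[H,W]]=\sum_j\Big((\partial_jW)^2-\tfrac i2\{p_j,[W,\partial_jW]\}\Big)+[Y,[K,Y]]+\overline{[Y,[K,Y]]} ,
$$

and $\partial_jW=\sum_ag_{aj}(Y_a+\sigma_j\bar Y_a)$. The anticommutators form quantities (iii), with the Hermitian up-operators $-i[Y,Y_a]$. The last two terms are of type (ii). Therefore

$$
[W,[H,W]]\equiv2\sum_{ab}\gamma_{ab}Y_a\bar Y_b ,
$$

which proves the assertion.

c) *If $Y\in\mathcal N$ is independent of $\phi$, then $i[L_a,Y]\in\mathcal N$.* In this case $[W,[H,W]]\equiv0$, so the next order of (5) gives $\dot W^2\in\mathcal K$. Put

$$
Y'=i[K,Y]=i[K_0,Y]+\sum_a\phi_aY'_a,\qquad Y'_a=i[L_a,Y] . \tag{8}
$$

Then $\dot W=Y'-\overline{Y'}$ and $\dot W^2\equiv-2Y'\,\overline{Y'}$. So $Y'\in\mathcal N$, and b) gives $Y'_a\in\mathcal N$.

d) *If there are no odd modes, then also $i[K_0,Y]\in\mathcal N$.* Now $\bar\phi=\phi$. With $Z=R\cos(\phi_a/R)\,Y'_a$, the element $Z\bar Z-R^2Y'_a\overline{Y'_a}$ of $\mathcal K$ tends to $-\phi_a^2Y'_a\overline{Y'_a}$ as $R\to\infty$. Hence $\phi_aY'_a\in\mathcal N$, and (8) gives the assertion.

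e) *All bilinears are reached.* Let $\mathcal N_0$ be the complex span of the $\phi$-independent bilinears in $\mathcal N$. The matrices $A$ with $[A,\mathcal N_0]\subset\mathcal N_0$ form a Lie algebra. By c) and d), it contains the vertices, and also $K_0$ if there are no odd modes. By (B) it contains every $|r\rangle\langle r|$.

Commutators with these projectors isolate $|r\rangle\langle r'|$ for each edge of the graph in (B). Further commutators along paths give $|r\rangle\langle r'|$ for all $r\ne r'$. By a), $\mathcal N_0$ itself contains the projectors. It therefore contains every finite matrix.

We can now prove the sign rule. Let $X=Y_1+iY_2$ be any bilinear, with $Y_1,Y_2$ Hermitian, and put

$$
S=X\bar X+\text{h.c.}=2(Y_1\bar Y_1+Y_2\bar Y_2).
$$

By e), $\pm S\in\mathcal K$. Given $z$ with $\mathrm{Re}\,z<0$, choose $\rho>0$ so large that $|\rho+z|\le\rho$. Apply (6) with $V=-\rho S$, first for $V'=(\rho+z)X\bar X+\text{h.c.}$ and then for $V'=\rho S$. By (P2), $F(H_\epsilon-\epsilon V')$ is at least as large in the first case as in the second. Hence

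$$
F\big(H_0-\epsilon(zX\bar X+\text{h.c.})\big)\ge F(H_0)-4\eta\epsilon .
$$

By (7), $\mathrm{Re}[z\,\omega(X\bar X)]\le0$ for every such $z$. So $\omega(X\bar X)$ is real and nonnegative.

For $X=c(u)^\dagger c(v)$ one has $X\bar X=\Delta(u)^\dagger\Delta(v)$, which proves the first part of (I). In a pure phase, averaging over translations of $v$ gives $f(u)^*f(v)\ge0$ for all $u,v$. Thus $f$ is a constant phase times a positive semidefinite matrix. From now on we remove that phase.

**6.** It remains to exclude nodes. In a positive deformation, (P1) makes $|A|=\langle A\bar A\rangle^{1/2}$ a seminorm on up-operators.

Let $Y$ be a Hermitian bilinear independent of $\phi$, and put $J(\tau)=\mathrm{Re}\langle Y(\tau)\bar Y\rangle$. The Schwarz inequality from (P1) gives $|J(\tau)|\le J(0)=|Y|^2$. In the limit, with the notation (8),

$$
J'(0)=0,\qquad J''(0)=-|Y'|^2,\qquad J'''(0)=-\tfrac12\big\langle[[H,Y'],\overline{Y'}]\big\rangle=\tfrac12\sum_{ab}\gamma_{ab}\langle Y'_a\overline{Y'_b}\rangle .
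$$

Let $\Gamma$ bound the fourth derivative of $J$. Expand the inequality $\frac32J(0)-2J(\tau)+\frac12J(2\tau)\le4J(0)$. The terms of order $\tau^0$ and $\tau^2$ on the left cancel, leaving

$$
\frac{\gamma_0\tau^3}{6}\sum_a|Y'_a|^2\le4|Y|^2+\Gamma\tau^4,\qquad0<\tau\le\beta/2 . \tag{9}
$$

Apply this to the two Hermitian parts of $X=c(u)^\dagger c(v)$, where $u$ is fixed and $v$ is a distant unit vector.

The constant $\Gamma$ can be chosen independently of $v$ and of the distance. It is controlled by $\langle\ddot X^\dagger\ddot X+\ddot X\ddot X^\dagger\rangle$ and its barred counterpart. The operator $\ddot X$ is a sum of three products $O(u)^\dagger O'(v)$, whose factors are time derivatives of $c(u)$ and $c(v)$ and have disjoint supports. Both $O'^\dagger O'$ and $O'O'^\dagger$ are at most $\{O'^\dagger,O'\}$. Distant odd operators anticommute, so this anticommutator is a sum of local terms of total weight at most a constant times $\sum_r|v_r|^2=1$. Section 4a then bounds the averages.

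By Section 5, every real combination of the operators $Y\bar Y$ occurring in (9) lies in $\mathcal K$. Hence (T) carries (9) over to $\omega$.

Suppose that $f\ne0$, and choose $u$ with $f(u)>0$. Each commutator $[L_a,X]$ equals $c(L_au)^\dagger c(v)$ or $-c(u)^\dagger c(L_av)$. Drop the nonnegative contributions of the first kind and average over translations of $v$. This gives, with a new constant $\Gamma'$,

$$
\frac{\gamma_0\tau^3}{6}\sum_af(L_av)\le4f(v)+\Gamma'\tau^4\qquad\text{for all unit }v. \tag{10}
$$

Letting $\tau\to0$, we see that $f(v)=0$ implies $f(L_av)=0$.

If there are no odd modes, $f(v)=0$ also implies $f(K_0v)=0$. Indeed, in a positive deformation, $J(\tau)\ge-J(0)$ gives

$$
|Y'|^2\le4|Y|^2/\tau^2+O(\tau).
$$

Moreover $|\phi_aY'_a|^2\le|Y'_a|\,|\phi_a^2Y'_a|$, and the last factor is bounded. Together with (8) and (9), these estimates show that for every $\eta>0$,

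$$
|[K_0,X]|^2\le C_\eta|X|^2+\eta ,
$$

with $C_\eta$ independent of the distance between $u$ and $v$. Apply (T) and average over translations. When $f(v)=0$, the result is $f(u)f(K_0v)\le\eta$, as required.

By (B), the null space of $f$ is now invariant under all $|r\rangle\langle r|$. If it contained one orbital $|r\rangle$, it would contain its neighbors in the graph and hence all orbitals, contrary to $f\neq0$. Thus $f_0=\min_rf_{rr}>0$.

Expressing each $|r\rangle\langle r|$ through the vertices, we obtain for unit $v$

$$
f_0\le\sum_r|v_r|^2f_{rr}\le C_3\sum_af(L_av).
$$

Insert this in (10):

$$
4f(v)\ge\frac{\gamma_0f_0}{6C_3}\,\tau^3-\Gamma'\tau^4 .
$$

The right side is positive for small $\tau$ and does not depend on $v$. This is (2), and the proof of (I) is complete.

**7.** We turn to sign reversal. Let the orbitals form two bands, labeled by $s_r=\pm1$, which $K_0$ does not connect. Suppose that each vertex is purely intraband or purely interband. Suppose also that the two kinds couple to separate sets of oscillators, not mixed by $M$. Then $C=C_{\rm intra}\oplus C_{\rm inter}$.

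The transformation $c_{r\downarrow}\to s_rc_{r\downarrow}$ reverses $\bar L_a$ for the interband vertices only. A similar use of a band symmetry underlies the sign-free models of Ref. [15]. The transformation amounts to reversing the parities of the interband oscillators. It sends $C_{\rm inter}$ to $-C_{\rm inter}$ and $f_{rr'}$ to $f_{rr'}s_{r'}$. Let $f_1(\mathbf k)$ and $f_2(\mathbf k)$ be the diagonal blocks of $f$. Applying (I) before or after the transformation gives:

**(II)** *Let $C_{\rm intra}$ satisfy (A), let (B) hold, and consider any pure phase with $f\ne0$. If $C_{\rm inter}$ satisfies (A), then $f_1\ge\delta$ and $f_2\ge\delta$, up to a common phase. If $-C_{\rm inter}$ satisfies (A), then $f_1\ge\delta$ and $f_2\le-\delta$.*

In the second case, (B) is read with the reversed parities. Three cases are of particular interest.

(1) *Phonons alone.* Equation (2) excludes $d$-wave, $s_\pm$, $s+id$ and $s+is$ order, as well as accidental nodes. For the one-band Holstein model this answers the question left open in Ref. [3]. A $d$-wave pair amplitude, such as that proposed in Ref. [2], occurs in no equilibrium phase, whatever the band structure, filling, coupling and phonon frequency.

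(2) *Competing interband attraction and repulsion.* Let each interband vertex couple to one even and one odd Einstein mode, so that

$$
C_{\rm inter}(\nu)=\lambda\frac{\Omega^2}{\Omega^2+\nu^2}-\lambda'\frac{\Omega'^2}{\Omega'^2+\nu^2} .
$$

If $\lambda'>\lambda$ and $\Omega'\ge\Omega$, the signs are necessarily opposite. If $\lambda'<\lambda$ and $\Omega'\le\Omega$, they are necessarily equal. For a common cutoff $\Omega'=\Omega$, the threshold is therefore *exactly* $\lambda'=\lambda$. It does not depend on temperature, on the densities of states, or on the strength of the intraband attraction.

At the threshold itself no sign is selected. The transformation above, combined with the exchange of the even and odd interband modes, is then a symmetry that reverses the relative sign. This threshold is the exact counterpart of the Coulomb and magnetic conditions of Ref. [1].

(3) *Antiferromagnetically correlated bilayers.* Take the bonding and antibonding bands, with intraband phonons of any nonzero strength satisfying (B). Add odd modes coupled to the difference of $S^z$ between the two layers. These modes are purely interband, so (II) applies for any finite-range, gapped in-plane dispersion of the spin fluctuations. The only possible phase with $f\neq0$ is a nodeless $s_\pm$ state. For longitudinal fluctuations, this proves the sign structure anticipated in Ref. [1] and found numerically in Ref. [16].

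**8.** Our aim was to show that the connection between the sign of the interband interaction and the sign of the order parameter survives all vertex corrections. Under the stated conditions it holds at any coupling and in every pure phase, and the resulting pair amplitude has no nodes.

The results constrain the equal-time amplitude of opposite-spin pairs whenever it is nonzero. They do not prove that a given model superconducts. The proof does not cover acoustic phonons, spin-flip couplings, quenched random impurities, or kernels $C(\nu)$ that change sign with frequency, as happens for a weak but unretarded Coulomb repulsion. For those cases the approximate theories [1,4–7] remain the guide.
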